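\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\vvert}{|\!|\!|}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}

\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\P{{\mathcal P}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[A series criterion for eigenvalues]
{A series criterion for the eigenvalues of minimal Cantor systems and of
nonsingular transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37B05; Secondary: 37A30, 37A40}
\keywords{minimal Cantor systems, nonsingular transformations, eigenvalues,
$H_2$-groups, linearly recurrent systems}

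\begin{abstract}
The eigenvalues of a linearly recurrent Cantor system are characterized by the
convergence of a series of squares. We give an explicit criterion of this kind
for every minimal Cantor system and every ergodic measure. It extends to
nonsingular systems, and shows that the eigenvalue group of any ergodic
nonsingular transformation is an $H_2$-group. We also prove, without any
hyperbolicity assumption, that almost every random linearly recurrent system has
only continuous eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,T)$ be a minimal Cantor system, described by a nested sequence of
Kakutani-Rokhlin partitions, and let $\mu$ be an ergodic invariant probability
measure. Can one decide whether $\lambda=\exp(2i\pi\alpha)$ is an eigenvalue of
$(X,T,\mu)$ by testing the convergence of a series read off the towers?
The eigenvalues of substitution subshifts were described in \cite{Ho}.
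For linearly recurrent systems, Cortez, Durand, Host and Maass
\cite[Theorem 10]{CDHM} proved that every eigenvalue satisfies
\begin{equation}
\label{eq:lr}
\sum_n \vvert \alpha H(n)\vvert^2<\infty ,
\end{equation}
where $H(n)$ is the vector of heights at level $n$ and $\vvert\cdot\vvert$ is the
distance to the nearest integer vector. They also proved that $\lambda$ is a
continuous eigenvalue when the series without the squares converges. Both
converses were established in \cite{BDM1}.

For continuous eigenvalues, a series criterion is now known for all minimal
Cantor systems \cite{DFM}; see \cite{BCE} for $S$-adic subshifts. Less is known
about measurable eigenvalues. There are necessary conditions in finite rank
\cite{BDM2,BCY}, and there is a series criterion for rank one transformations
\cite{CN}. The closest results to ours are the two necessary and sufficient
conditions of Durand, Frank and Maass \cite{DFM}. Both require finite rank, and
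the one that takes the form of a series involves unknown auxiliary phases.
Without an assumption on the rank, there is a condition in \cite{BDM1} which asks
for phases making a certain sequence of functions converge almost everywhere.

In this paper we remove every assumption on the system. From the way the towers
of level $n$ are stacked in those of level $n+2$ we build an explicit finitely
supported positive measure $\omega_{n,n+2}$ on $\ZZ$, and we show
(Theorem~\ref{th:main} and Corollary~\ref{co:cantor}) that $\lambda$ is an
eigenvalue if and only if
\begin{equation}
\label{eq:intro}
\sum_n\sum_{j\in\ZZ}\omega_{n,n+2}(j)\,\vvert j\alpha\vvert^2<\infty .
\end{equation}
Necessity holds for every sequence of partitions. Sufficiency holds under a
Doeblin condition, which can always be achieved by passing to a subsequence of
the partitions that does not depend on $\lambda$. For linearly recurrent systems
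no extraction is needed, and \eqref{eq:intro} reduces to \eqref{eq:lr}.

The criterion does not need an invariant measure. A subgroup of the circle is an
\emph{$H_2$-group} if it has the form
$\{\lambda;\ \sum_j a_j|\lambda^{n_j}-1|^2<\infty\}$ with $a_j\geq 0$ and
$n_j\in\ZZ$. Every such group is the eigenvalue group of an ergodic nonsingular
transformation (see \cite{AN,HMP,DaS}). The converse is a problem arising from the
work of Host, M\'ela and Parreau \cite{HMP}. It is recorded as open in the survey
\cite{DaS}, and we know of no earlier solution. We prove this converse, also for
actions of second countable locally compact abelian groups
(Corollary~\ref{co:H2}).

Several ingredients come from earlier work. The martingale attached to an
eigenfunction is taken from \cite{CDHM}, and the Markov chain of towers from
\cite{BDM1}. Our transfer operators are a normalized form of the spectral cocycle
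of \cite{BS}. The idea of testing a cocycle along random closed paths is that of
the ``hexagons'' of Dolgopyat and Sarig \cite{DoS}. They treat uniformly bounded
real functionals of uniformly elliptic Markov chains, and we assume neither of
these properties.

Section~\ref{sec:def} fixes the notation, and the criterion is proved in
Section~\ref{sec:cond}. In Section~\ref{sec:ex} we recover \eqref{eq:lr}, and we
show that the extraction cannot be dispensed with and that $n+2$ cannot be
replaced by $n+1$. Section~\ref{sec:ns} deals with nonsingular systems. In
Section~\ref{sec:random} we answer a question asked at the end of \cite{CDHM}:
the theorem proved there on random linearly recurrent systems remains true
without hyperbolicity.

\section{Definitions and preliminaries}
\label{sec:def}

\subsection{Dynamical systems}

Unless otherwise stated, a \emph{system} $(X,T,\mu)$ consists of a standard
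probability space without atoms and an invertible transformation $T$ which is
ergodic and nonsingular, that is, $\mu\circ T$ is equivalent to $\mu$. Such a
system is conservative. Sets and functions are considered up to null sets.

A number $\lambda$ is an \emph{eigenvalue} if $f\circ T=\lambda f$ for some nonzero
$f\in L^\infty(\mu)$. Then $|\lambda|=1$ and $|f|$ is constant. When $\mu$ is
invariant this agrees with the usual definition in $L^2(\mu)$. More generally, a
function $\psi$ of modulus $1$ is a \emph{coboundary} if $f\circ T=\psi f$ for some
measurable $f$ of modulus $1$.

\subsection{Partitions}

We consider sequences of Kakutani-Rokhlin partitions
$$
\P(n)=\{T^{-j}B_k(n);\ 1\leq k\leq C(n),\ 0\leq j<h_k(n)\},\qquad n\in\NN,
$$
into finitely many measurable sets of positive measure. The atoms with a given
$k$ form the $k$-th \emph{tower}, and $B(n)=\bigcup_kB_k(n)$ is the \emph{base}. We
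always assume:

\medskip

{\bf (P1)} $B(n+1)\subset B(n)$ and $\P(n+1)$ refines $\P(n)$;

\medskip

{\bf (P2)} $\mu(B(n))\to0$, and the partitions generate the $\sigma$-algebra of $X$.

\medskip

For $x\in T^{-j}B_k(n)$ we set $\tau_n(x)=k$ and $r_n(x)=j$, so that $r_n$ is the
first entrance time in $B(n)$. For $m<n$ let
$$
J_{k,l}(m,n)=\{0\leq j<h_l(n);\ T^{-j}B_l(n)\subset B_k(m)\},\qquad
P_{l,k}(n,m)=\#J_{k,l}(m,n).
$$
We write $M(n)=(m_{l,k}(n))$ for the matrix $P(n,n-1)$, and $H(n)$ for the column
vector of the heights $h_k(n)$. Thus $H(n)=M(n)H(n-1)$.

By \cite{HPS}, every minimal Cantor system has a sequence of clopen partitions
which satisfies (P1) and generates the topology, whose bases shrink to a point,
and such that the matrices $M(n)$ are positive and $B(n+1)\subset B_1(n)$. These
are the conditions (KR1)-(KR6) of \cite{CDHM}, and we call such a sequence
\emph{proper}. It satisfies (P2) for every invariant measure. The system is
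\emph{linearly recurrent} if it has a proper sequence with
$h_l(n+1)\leq Lh_k(n)$ for some constant $L$ and all $n,k,l$.

\begin{defi}
A function on $X$ is \emph{adapted} if, for every $n$, it is constant on each atom
$T^{-j}B_k(n)$ with $j\geq1$. The measure $\mu$ is \emph{adapted} if
$d(\mu\circ T)/d\mu$ is.
\end{defi}

Constant functions and invariant measures are adapted. All the properties above,
except the bound on the heights, pass to subsequences of $(\P(n))$.

We say that a function $F$ is \emph{$n$-invariant} if $F\circ T=F$ outside $B(n)$.
An $n$-invariant function is $m$-invariant for $m\leq n$, and $\tau_n$ is
$n$-invariant. When $\mu$ is adapted, $T$ carries the normalized measure of
$T^{-j}B_k(n)$ to that of $T^{-j+1}B_k(n)$ for $1\leq j<h_k(n)$. An $n$-invariant
integrable function then has the same mean on all the atoms of a tower, that is,
\begin{equation}
\label{eq:markov}
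\EE(F\mid\P(n))=\EE(F\mid\tau_n).
\end{equation}

\subsection{The Doeblin condition}

Assume that $\mu$ is adapted. For $m<n$ we set
\begin{gather*}
p_k(m)=\mu(\tau_m=k),\qquad p_{k,l}(m,n)=\mu(\tau_m=k,\ \tau_n=l),\\
\nu_l(m,n)=\min_k\frac{p_{k,l}(m,n)}{p_k(m)},\qquad
\delta(m,n)=\sum_l\nu_l(m,n)\in[0,1].
\end{gather*}
If $\mu$ is invariant, then $p_k(m)=h_k(m)\mu(B_k(m))$ and
\begin{equation}
\label{eq:inv}
p_{k,l}(m,n)=P_{l,k}(n,m)\,h_k(m)\,\mu(B_l(n)).
\end{equation}
We shall use the following quantitative substitute for the positivity of the
matrices:

\medskip

{\bf (D)} $\inf_n\delta(n,n+1)>0$.

\begin{lemma}
\label{le:doeblin}
For fixed $m$, the sequence $\delta(m,n)$ is nondecreasing in $n$ and tends to $1$.
In particular, some subsequence of $(\P(n))$ satisfies \emph{(D)}.
\end{lemma}

\begin{proof}
Since $\tau_m$ is $\P(n)$-measurable, Equation~\eqref{eq:markov} gives
$$
\mu(\tau_{n+1}=l'\mid\tau_m=k)
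=\sum_l\mu(\tau_n=l\mid\tau_m=k)\,\mu(\tau_{n+1}=l'\mid\tau_n=l).
$$
Hence $\nu_{l'}(m,n+1)\geq\sum_l\nu_l(m,n)\mu(\tau_{n+1}=l'\mid\tau_n=l)$, and
summing over $l'$ gives the monotonicity.

Let $\F_n$ be the $\sigma$-algebra of $n$-invariant sets. These $\sigma$-algebras
decrease, and by (P2) and ergodicity their intersection is trivial. By the
reverse martingale theorem, $\mu(\tau_m=k\mid\F_n)\to p_k(m)$ in $L^1(\mu)$. As
$\tau_n$ is $\F_n$-measurable, the same is true of $\mu(\tau_m=k\mid\tau_n)$. This
means that $\sum_l|p_{k,l}(m,n)-p_k(m)p_l(n)|\to0$ for each $k$. We conclude
with the inequality
$$
\nu_l(m,n)\geq p_l(n)-\sum_k\Bigl|\frac{p_{k,l}(m,n)}{p_k(m)}-p_l(n)\Bigr|.
\qedhere
$$
\end{proof}

\section{A necessary and sufficient condition to be an eigenvalue}
\label{sec:cond}

Throughout this section $\mu$ is adapted, $G$ is an abelian group,
$\varphi:X\to G$ is an adapted function, and $\chi$ is a homomorphism from $G$ to
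the unit circle. We ask whether $\chi\circ\varphi$ is a coboundary. The problem of
eigenvalues is the case $G=\ZZ$, $\varphi=1$, $\chi(j)=\lambda^j$. We set
$$
R_n(x)=\sum_{0\leq i<r_n(x)}\varphi(T^ix),
$$
so that $R_n=r_n$ in that case. The function $R_n$ is $\P(n)$-measurable, and
$R_n=\varphi+R_n\circ T$ outside $B(n)$. In particular, $R_n-R_m$ is $m$-invariant
for $m<n$.

\subsection{The series}

Fix $m<n$, and omit these indices from $p_{k,l}$, $\nu_l$ and $\delta$. When
$p_{k,l}>0$, let $\kappa_{k,l}$ be the distribution of $R_n-R_m$ given that
$\tau_m=k$ and $\tau_n=l$. It is a finitely supported probability measure on $G$.
We write $\check\kappa_{k,l}$ for its image under $g\mapsto-g$. For towers $k,k'$ of
level $m$ and $l,l'$ of level $n$, let
\begin{equation}
\label{eq:weight}
w(k,k',l,l')=\frac{p_{k,l}\,p_{k',l}}{p_l(n)}\,\nu_{l'}.
\end{equation}
If this weight is nonzero, the four measures in the next formula are defined:
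$$
\omega_{m,n}=\sum_{k,k',l,l'}w(k,k',l,l')\;
\kappa_{k,l}*\check\kappa_{k',l}*\kappa_{k',l'}*\check\kappa_{k,l'}.
$$
The measure $\omega_{m,n}$ has finite support and total mass $\delta$, and it does
not depend on $\chi$. We set
$$
\Delta_{m,n}(\chi)=\sum_{g\in G}\omega_{m,n}(g)\,|\chi(g)-1|^2 .
$$
If $\mu$ is invariant and $\varphi=1$, then $\kappa_{k,l}$ is the uniform measure on
$J_{k,l}(m,n)$. So $\omega_{m,n}$ compares the distance between occurrences of the
towers $k$ and $k'$ inside the tower $l$ with the same distance inside the
tower~$l'$.

\subsection{Transfer operators}

Let $\H_n$ be the space $\CC^{C(n)}$ with the scalar product
$\langle a,b\rangle=\sum_kp_k(n)a(k)\overline{b(k)}$ and the associated norm. We
also write $\|a\|_1=\sum_kp_k(n)|a(k)|$. For $m<n$ we define a contraction
$Q_{m,n}:\H_n\to\H_m$ by
$$
Q_{m,n}c\,(k)=\EE\bigl(\chi(R_m-R_n)\,c(\tau_n)\mid\tau_m=k\bigr).
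$$
By Equation~\eqref{eq:markov},
\begin{equation}
\label{eq:mart}
\EE\bigl(\chi(-R_n)\,c(\tau_n)\mid\P(m)\bigr)=\chi(-R_m)\,(Q_{m,n}c)(\tau_m).
\end{equation}
It follows that $Q_{m,n}=Q_mQ_{m+1}\cdots Q_{n-1}$, where $Q_n$ stands for
$Q_{n,n+1}$.

\begin{lemma}
\label{le:harm}
The function $\chi\circ\varphi$ is a coboundary if and only if there are vectors
$c_n\in\H_n$, not all zero, such that $\sup_n\|c_n\|<\infty$ and $c_n=Q_nc_{n+1}$
for every $n$.
\end{lemma}

\begin{proof}
Suppose that $f\circ T=(\chi\circ\varphi)f$ with $|f|=1$. The function $\chi(R_n)f$ is
$n$-invariant. By Equation~\eqref{eq:markov} we have
$\EE(f\mid\P(n))=\chi(-R_n)c_n(\tau_n)$ for some $c_n\in\H_n$. Then $\|c_n\|\to1$ by
(P2), and $c_n=Q_nc_{n+1}$ by Equation~\eqref{eq:mart}.

Conversely, given such vectors, the functions $f_n=\chi(-R_n)c_n(\tau_n)$ form a
nonzero martingale which is bounded in $L^2(\mu)$. It converges almost everywhere
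to some $f\neq0$. Outside $B(n)$ we have $f_n\circ T=(\chi\circ\varphi)f_n$. Since $T$
is nonsingular and $\mu(B(n))\to0$, we get $f\circ T=(\chi\circ\varphi)f$. By
ergodicity $|f|$ is constant.
\end{proof}

\begin{lemma}
\label{le:var}
Let $a\in\H_m$ and $b\in\H_n$ be unit vectors, with $m<n$. Then
$$
\int\bigl|b(\tau_n)-\chi(R_n-R_m)a(\tau_m)\bigr|^2d\mu
=2-2\operatorname{Re}\langle Q_{m,n}b,a\rangle
\geq\delta(m,n)\bigl(1-\|a\|_1^2\bigr).
$$
\end{lemma}

\begin{proof}
The equality is obtained by expanding the square. The integral is at least
$$
\sum_{k,l}p_{k,l}\bigl(|a(k)|-|b(l)|\bigr)^2
\geq\sum_l\nu_l\sum_kp_k(m)\bigl(|a(k)|-|b(l)|\bigr)^2,
$$
and each inner sum is at least the variance of $|a|$, which is $1-\|a\|_1^2$.
\end{proof}

The next estimate links the series to the operators. Its constants do not depend
on the number of towers or on their measures.

\begin{prop}
\label{pr:compare}
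For all $m<n$,
$$
2\delta(m,n)\bigl(1-\|Q_{m,n}\|\bigr)\leq\Delta_{m,n}(\chi)
\leq98\bigl(1-\|Q_{m,n}\|\bigr).
$$
\end{prop}

\begin{proof}
Write $Q=Q_{m,n}$. Let $\gamma_{k,l}=\int\chi\,d\kappa_{k,l}$, with $\gamma_{k,l}=0$ if
$p_{k,l}=0$. The adjoint of $Q$ is given by
$$
Q^*a\,(l)=\sum_k\frac{p_{k,l}}{p_l(n)}\,\gamma_{k,l}\,a(k).
$$
The vectors $a_{l'}\in\H_m$ defined by $a_{l'}(k)=\overline{\gamma_{k,l'}}$ have norm at
most $1$, and
$$
\int\chi\,d\omega_{m,n}
=\sum_{k,k',l,l'}w(k,k',l,l')\,
\gamma_{k,l}\overline{\gamma_{k',l}}\gamma_{k',l'}\overline{\gamma_{k,l'}}
=\sum_{l'}\nu_{l'}\|Q^*a_{l'}\|^2\leq\delta\|Q\|^2.
$$
Thus $\Delta_{m,n}(\chi)\geq2\delta(1-\|Q\|^2)$, which gives the first inequality.

For the second one, choose unit vectors $a,b$ with $\langle Qb,a\rangle=\|Q\|$. The
integral in Lemma~\ref{le:var} is then equal to $\varepsilon=2(1-\|Q\|)$. We work on
the space of tuples $(k,k',l,l',g_1,g_2,g_3,g_4)$, with the measure
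$$
w(k,k',l,l')\,\kappa_{k,l}(g_1)\,\kappa_{k',l}(g_2)\,\kappa_{k',l'}(g_3)\,
\kappa_{k,l'}(g_4).
$$
The number $\Delta_{m,n}(\chi)$ is the integral of $|z-1|^2$, where
$z=\chi(g_1-g_2+g_3-g_4)$. Consider the functions
\begin{align*}
\rho_1&=|b(l)-\chi(g_1)a(k)|, & \rho_2&=|b(l)-\chi(g_2)a(k')|,\\
\rho_3&=|b(l')-\chi(g_3)a(k')|, & \rho_4&=|b(l')-\chi(g_4)a(k)|.
\end{align*}
The marginal of $(k,l)$ is $\delta p_{k,l}\leq p_{k,l}$, and that of $(k,l')$ is
$p_k(m)\nu_{l'}\leq p_{k,l'}$. The same holds with $k'$ in place of $k$. Hence each
$\rho_i$ has $L^2$ norm at most $\sqrt\varepsilon$. We have
$$
|\chi(g_1-g_2)a(k)-a(k')|\leq\rho_1+\rho_2,\qquad
|\chi(g_4-g_3)a(k)-a(k')|\leq\rho_3+\rho_4.
$$
Therefore $|a(k)|\,|z-1|\leq\rho_1+\rho_2+\rho_3+\rho_4$, and
$$
|z-1|\leq\rho_1+\rho_2+\rho_3+\rho_4+2\bigl|1-|a(k)|\bigr|.
$$
The marginal of $k$ is $\delta p_k(m)$. By Lemma~\ref{le:var}, the integral of
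$(1-|a(k)|)^2$ is
$$
2\delta(1-\|a\|_1)\leq2\delta(1-\|a\|_1^2)\leq2\varepsilon .
$$
We obtain $\Delta_{m,n}(\chi)\leq(4+2\sqrt2)^2\varepsilon\leq49\varepsilon$.
\end{proof}

\subsection{The criterion}

\begin{prop}
\label{pr:nec}
If $\chi\circ\varphi$ is a coboundary, then $\sum_n(1-\|Q_{n,n+2}\|)<\infty$.
\end{prop}

\begin{proof}
Take $(c_n)$ as in Lemma~\ref{le:harm}. The norms $\|c_n\|$ increase to a finite
limit $t>0$. As $c_n=Q_{n,n+2}c_{n+2}$, for large $n$ we have
$$
1-\|Q_{n,n+2}\|\leq1-\frac{\|c_n\|}{\|c_{n+2}\|}
\leq\frac2t\bigl(\|c_{n+2}\|-\|c_n\|\bigr),
$$
and the sum of the right-hand sides telescopes.
\end{proof}

The converse rests on a spectral gap which is uniform in $\chi$.

\begin{lemma}
\label{le:gap}
The second largest singular value of $Q_{m,n}$, counted with multiplicity, is at
most $1-\delta(m,n)/18$.
\end{lemma}

\begin{proof}
By the min-max principle, it is enough to find, in every two-dimensional
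subspace of $\H_m$, a unit vector $a$ with $\|Q_{m,n}^*a\|\leq1-\delta(m,n)/18$. Let
$a',a''$ be an orthonormal basis of such a subspace, and let $(u,v)$ be uniformly
distributed on the unit sphere of $\CC^2$. Then $|u|^2$ is uniform on $[0,1]$, so the
mean of $|u|$ is $2/3$. By unitary invariance, the mean of $\|ua'+va''\|_1$ is
$$
\frac23\sum_kp_k(m)\bigl(|a'(k)|^2+|a''(k)|^2\bigr)^{1/2}\leq\frac{2\sqrt2}{3}.
$$
So the subspace contains a unit vector $a$ with $\|a\|_1^2\leq8/9$. Choose a unit
vector $b$ with $\langle Q_{m,n}b,a\rangle=\|Q_{m,n}^*a\|$. Lemma~\ref{le:var} gives
$2-2\|Q_{m,n}^*a\|\geq\delta(m,n)/9$.
\end{proof}

\begin{prop}
\label{pr:suff}
Assume \emph{(D)}. If $\sum_n(1-\|Q_{n,n+2}\|)<\infty$, then $\chi\circ\varphi$ is a
coboundary.
\end{prop}

\begin{proof}
Let $s_n=\|Q_n\|$. By Lemma~\ref{le:gap} and the singular value decomposition, there
are a constant $\theta\in(0,1)$ and unit vectors $a_n\in\H_n$, $b_{n+1}\in\H_{n+1}$
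such that $Q_nb_{n+1}=s_na_n$ and $Q_n$ maps $b_{n+1}^\perp$ into $a_n^\perp$ with norm
at most $\theta$. For $v\in\H_n$ we write $d_n(v)$ for the distance from $v$ to the
line $\CC b_n$. Then
\begin{equation}
\label{eq:loss}
\|v\|^2-\|Q_nv\|^2\geq(1-\theta^2)\,d_{n+1}(v)^2\qquad(v\in\H_{n+1}).
\end{equation}
We set $\beta_n=d_n(a_n)=(1-|\langle a_n,b_n\rangle|^2)^{1/2}$. Our first goal is to
show that
\begin{equation}
\label{eq:angles}
\sum_n(1-s_n)<\infty\quad\text{and}\quad\sum_n\beta_n^2<\infty .
\end{equation}

The first sum is finite because $s_n\geq\|Q_{n,n+2}\|$. For the second one, let
$\varepsilon_n=1-\|Q_{n,n+2}\|^2$ and $\eta_n=(\varepsilon_n/(1-\theta^2))^{1/2}$, so that
$\sum\eta_n^2<\infty$. Take a unit vector $v\in\H_{n+2}$ with
$\|Q_nQ_{n+1}v\|^2=1-\varepsilon_n$, and put $u=Q_{n+1}v$. By \eqref{eq:loss} we have
$d_{n+2}(v)\leq\eta_n$ and $d_{n+1}(u)\leq\eta_n$. The first inequality shows that
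$u=ta_{n+1}+u'$ with $u'\perp a_{n+1}$ and $\|u'\|\leq\eta_n$. For large $n$ we have
$|t|^2\geq1-\varepsilon_n-\eta_n^2\geq1/4$. Since
$|t|\beta_{n+1}\leq d_{n+1}(u)+\|u'\|\leq2\eta_n$, we get $\beta_{n+1}\leq4\eta_n$. This
proves \eqref{eq:angles}.

Now fix $N$, and define $v_N=b_N$ and $v_n=Q_nv_{n+1}$ for $n<N$. These vectors have
norm at most $1$. Let $x_n=|\langle v_n,b_n\rangle|$ and $y_n=d_n(v_n)$, so that $x_N=1$
and $y_N=0$. For $1\leq n<N$ we can write $v_n=ta_n+u'$ with $|t|=s_nx_{n+1}$,
$u'\perp a_n$ and $\|u'\|\leq\theta y_{n+1}$. The distance from $b_n$ to $\CC a_n$ is
$\beta_n$, hence $|\langle u',b_n\rangle|\leq\beta_ny_{n+1}$. It follows that
\begin{align*}
y_n&\leq\beta_n+\theta y_{n+1},\\
x_n&\geq s_n(1-\beta_n^2)^{1/2}x_{n+1}-\beta_ny_{n+1}
\geq x_{n+1}-(1-s_n)-\beta_n^2-\beta_ny_{n+1}.
\end{align*}
For $1\leq m<N$, the first line and the triangle inequality in $\ell^2$ give
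$$
\Bigl(\sum_{n=m}^Ny_n^2\Bigr)^{1/2}
\leq\frac1{1-\theta}\Bigl(\sum_{n\geq m}\beta_n^2\Bigr)^{1/2}.
$$
Summing the second line and applying the Cauchy-Schwarz inequality, we get
$$
\|v_m\|\geq x_m\geq1-\sum_{n\geq m}(1-s_n)
-\Bigl(1+\frac1{1-\theta}\Bigr)\sum_{n\geq m}\beta_n^2 .
$$
By \eqref{eq:angles} we can fix $m$, independently of $N$, such that the right-hand
side is at least $1/2$. Let $N$ tend to infinity along a subsequence for which
every $v_n$ converges, say to $c_n$. Then $\|c_n\|\leq1$, $c_n=Q_nc_{n+1}$ and
$\|c_m\|\geq1/2$. Lemma~\ref{le:harm} completes the proof.
\end{proof}

Under (D), Lemma~\ref{le:doeblin} gives $\inf_n\delta(n,n+2)>0$. Putting together
Propositions~\ref{pr:compare}, \ref{pr:nec} and~\ref{pr:suff}, we obtain our main
result.

\begin{theo}
\label{th:main}
Let $(X,T,\mu)$ be an ergodic nonsingular system with a sequence of partitions
satisfying \emph{(P1)} and \emph{(P2)}. Assume that $\mu$ and $\varphi:X\to G$ are
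adapted, and let $\chi$ be a homomorphism from $G$ to the unit circle.
\begin{enumerate}
\item If $\chi\circ\varphi$ is a coboundary, then $\sum_n\Delta_{n,n+2}(\chi)<\infty$.
\item If \emph{(D)} holds and $\sum_n\Delta_{n,n+2}(\chi)<\infty$, then $\chi\circ\varphi$
is a coboundary.
\item Condition \emph{(D)} holds along a subsequence of the partitions which depends
neither on $\varphi$ nor on $\chi$.
\end{enumerate}
\end{theo}

Since $4\vvert t\vvert\leq|\exp(2i\pi t)-1|\leq2\pi\vvert t\vvert$, for Cantor systems
this reads as follows.

\begin{coro}
\label{co:cantor}
Let $(X,T)$ be any minimal Cantor system and $\mu$ any ergodic invariant
probability measure. Take a proper sequence of partitions satisfying \emph{(D)};
one can be extracted from every proper sequence. Then $\exp(2i\pi\alpha)$ is an
eigenvalue of $(X,T,\mu)$ if and only if
\begin{equation}
\label{eq:series}
\sum_n\ \sum_{k,k',l,l'}w(k,k',l,l')\,
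\operatorname*{mean}_{j_1,j_2,j_3,j_4}
\vvert\alpha(j_1-j_2+j_3-j_4)\vvert^2<\infty .
\end{equation}
In the $n$-th term, the weights \eqref{eq:weight} and the sets $J$ are those of the
pair of levels $(n,n+2)$, and the mean is taken over
$J_{k,l}\times J_{k',l}\times J_{k',l'}\times J_{k,l'}$.
\end{coro}

\section{Examples}
\label{sec:ex}

\subsection{Example 1: Matrices with bounded cross-ratios}

Let $\mu$ be invariant. Suppose that the matrices $M(n)$ are positive and that, for
some $K$ and all indices,
$$
m_{l,k}(n)\,m_{l',k'}(n)\leq K\,m_{l,k'}(n)\,m_{l',k}(n).
$$
By Equation~\eqref{eq:inv},
$$
\mu(\tau_n=l\mid\tau_{n-1}=k)
=\frac{m_{l,k}(n)\mu(B_l(n))}{\sum_{l'}m_{l',k}(n)\mu(B_{l'}(n))}.
$$
Changing $k$ changes this quantity by a factor of at most $K$, so
$\delta(n-1,n)\geq1/K$. The criterion therefore applies without extraction. Neither
the number of towers nor the entries of the matrices need to be bounded.

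\subsection{Example 2: Linearly recurrent systems}

Let $(X,T)$ be linearly recurrent with constant $L$. We leave aside odometers by
assuming $C(n)\geq2$ for $n\geq1$. The entries of the matrices lie between $1$ and
$L$, so (D) holds by Example 1. We check that \eqref{eq:series} is equivalent to
\eqref{eq:lr}. This recovers the measurable part of \cite[Theorem 10]{CDHM} and its
converse \cite{BDM1}.

Each element of $J_{k,l}(n,n+2)$ is a sum of at most $L^2$ heights of level $n$.
Hence the $n$-th term of \eqref{eq:series} is at most
$16L^4\vvert\alpha H(n)\vvert^2$.

In the other direction, we have $p_k(n)\geq1/L$ by \cite[Lemma 4]{CDHM}.
Equation~\eqref{eq:inv} then gives $\nu_l(n,n+2)\geq L^{-3}$ and
$p_{k,l}(n,n+2)\geq L^{-4}$. Moreover $J_{1,1}(n,n+2)$ contains $0$ and has at most
$L^2$ elements. Keep only the terms with $k=k'=l=l'=1$ and $j_2=j_3=j_4=0$. We see
that the $n$-th term of \eqref{eq:series} is at least a positive constant times
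$t_n^2$, where
$$
t_n=\max\{\vvert\alpha j\vvert;\ j\in J_{1,1}(n,n+2)\}.
$$
Let $0=i_0<\dots<i_{s-1}$ be the integers $j<h_1(n+2)$ such that
$T^{-j}B_1(n+2)\subset B(n+1)$, and let $i_s=h_1(n+2)$. Since $B(n+1)\subset B_1(n)$, the
integers $i_0,\dots,i_{s-1}$ belong to $J_{1,1}(n,n+2)$. Since $s\geq2$, we have in
particular $h_1(n+1)=i_1\in J_{1,1}(n,n+2)$, and in the same way
$i_s\in J_{1,1}(n+1,n+3)$. As $M(n+2)$ is positive, every height of level $n+1$ is a
difference $i_{r+1}-i_r$. Thus $\vvert\alpha H(n+1)\vvert\leq2t_n+t_{n+1}$, and the
equivalence follows.

\subsection{Example 3: The hypotheses of the criterion are needed}

One might hope to drop (D) by comparing level $n$ with a much higher level. This
fails for every rule that is prescribed in advance. We write $\Delta_{m,n}(-1)$ for
$\Delta_{m,n}(\chi)$ when $\varphi=1$ and $\chi(j)=(-1)^j$.

\begin{prop}
\label{pr:sharp}
Let $n\mapsto n'$ be any map from $\NN$ to $\NN$ with $n'>n$. There is a uniquely
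ergodic minimal Cantor system, with a proper sequence of partitions having four
towers at each level $n\geq1$, such that $\sum_n\Delta_{n,n'}(-1)<\infty$ and $-1$ is not
an eigenvalue. If $n'=n+1$, the sequence can be chosen to satisfy \emph{(D)}.
\end{prop}

\begin{proof}
Choose an infinite set of \emph{special} levels $n\geq2$, so sparse that each
interval $(n,n']$ contains at most one of them. If $n'=n+1$, let all the levels
$n\geq2$ be special.

We label the towers by the pairs $(u,v)\in(\ZZ/2\ZZ)^2$ and set $H(1)=(1,1,1,1)^t$. For
$n\geq2$ let $N=2^n$ and $q_n=4N+9$. The tower $(u,v)$ of level $n$ is made of $q_n$
pieces of towers of level $n-1$, numbered $i=0,\dots,q_n-1$ from the base. The first
four pieces run through the four labels in a fixed order, and so do the last
four. For $4\leq i\leq4N+4$ the piece $i$ has label $(u,v+i)$, except that, when $n$ is
special, its label is
$$
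(0,v+i)\ \text{ for }4\leq i<2N+4,\qquad(1,v+i+1)\ \text{ for }2N+4\leq i<4N+4 .
$$
This defines a simple properly ordered Bratteli diagram, hence a minimal Cantor
system with a proper sequence of partitions \cite{HPS}.

The matrices $M(n)/q_n$ are doubly stochastic. For special $n$ their entries are
$1/4+O(2^{-n})$. It follows that every invariant measure satisfies $p_k(m)=1/4$ for
all $k$ and all $m\geq1$, so the system is uniquely ergodic. It also follows that
(D) holds when all the levels are special.

The heights of a given level are equal and odd. Hence
$Q_{n-1,n}c\,(k)=q_n^{-1}\sum(-1)^ic(l)$, the sum being over the pairs $(l,i)$ such
that the piece $i$ of the tower $l$ has label $k$. Consider the orthonormal vectors
$\xi(u,v)=(-1)^v$ and $\zeta(u,v)=(-1)^{u+v}$, and the operators
$$
Uc\,(u,v)=\tfrac12\bigl(c(u,v)-c(u,v+1)\bigr),\qquad Vc=\langle c,\xi\rangle\,\zeta .
$$
Counting the pieces, we find that $Q_{n-1,n}=V+O(2^{-n})$ if $n$ is special, and that
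$Q_{n-1,n}=U+O(2^{-n})$ otherwise. The operator $U$ is the orthogonal projection on
the span of $\xi$ and $\zeta$. So $\|U\|=\|V\|=1$, $UV=VU=V$ and $V^2=0$. As all these
operators are contractions, $Q_{m,n}$ is within $O(2^{-m})$ of $U$, $V$ or $0$, according
to whether $(m,n]$ contains no special level, exactly one, or at least two.

Thus $1-\|Q_{n,n'}\|=O(2^{-n})$, and $\sum_n\Delta_{n,n'}(-1)<\infty$ by
Proposition~\ref{pr:compare}. On the other hand, a bounded sequence with
$c_n=Q_nc_{n+1}$ satisfies $\|c_m\|=O(2^{-m})$. These norms are nondecreasing, so they
vanish. By Lemma~\ref{le:harm}, $-1$ is not an eigenvalue.
\end{proof}

\section{Nonsingular systems}
\label{sec:ns}

We now show that Theorem~\ref{th:main} applies to every system and every cocycle.
The next lemma is in the spirit of the known Markov representations of
nonsingular systems \cite{DH,AEG}. We include a proof because we must keep the
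transformation itself, and not only its orbits.

\begin{lemma}
\label{le:model}
Let $(X,T,\mu)$ be a system, $G$ a second countable locally compact abelian group,
and $\varphi:X\to G$ a measurable map. There are a sequence of partitions satisfying
\emph{(P1)} and \emph{(P2)}, a probability measure $\mu'$ equivalent to $\mu$, and a
measurable map $v:X\to G$ such that $\mu'$ and $\varphi'=\varphi+v\circ T-v$ are adapted.
\end{lemma}

\begin{proof}
Replacing $\mu$ by $\frac13\sum_{i\in\ZZ}2^{-|i|}\mu\circ T^i$, we may assume that
$\ell=\log\bigl(d(\mu\circ T)/d\mu\bigr)$ is bounded.

We first construct decreasing sets $B(n)$ with $B(0)=X$, $\mu(B(n))\leq2^{-n}$ and
bounded first entrance times $r_n$. Given $B(n-1)$, choose $A\subset B(n-1)$ with
$0<\mu(A)<2^{-n-1}$. The first entrance time $r_A$ in $A$ is finite almost everywhere,
so $\mu(r_A\geq N)<2^{-n-1}$ for some $N$. We take
$B(n)=A\cup(B(n-1)\cap\{r_A\geq N\})$. Then $r_n\leq r_{n-1}+N$.

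Next we find $v$ such that $\varphi+v\circ T-v$ takes finitely many values outside each
$B(n)$. Fix a complete invariant metric on $G$, and write $|g|$ for the distance from
$g$ to $0$. Let $\varphi_0=\varphi$, and suppose that $\varphi_{n-1}$ takes finitely many
values outside $B(n-1)$. Choose $\psi:X\to G$ with finitely many values, equal to
$\varphi_{n-1}$ outside $B(n-1)$, and set
$$
v_n(x)=\sum_{0\leq i<r_n(x)}(\varphi_{n-1}-\psi)(T^ix),\qquad
\varphi_n=\varphi_{n-1}+v_n\circ T-v_n .
$$
Outside $B(n)$ we have $\varphi_n=\psi$. In particular $\varphi_n=\varphi_{n-1}$ outside
$B(n-1)$. Since $r_n$ is bounded and $T$ is nonsingular, we can take $\psi$ so close to
$\varphi_{n-1}$ in measure that $\mu(|v_n|>2^{-n})<2^{-n}$. The series $v=\sum v_n$ then
converges almost everywhere, and $\varphi'=\varphi+v\circ T-v$ coincides with $\varphi_n$
outside $B(n)$.

We apply the same construction to the real function $\ell$. As it is bounded, the
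approximations can be made uniformly, with $|v_n|\leq2^{-n}$ everywhere. We get a
bounded function $u$ such that $\ell'=\ell+u\circ T-u$ takes finitely many values
outside each $B(n)$. Let $\mu'$ be the probability measure proportional to $e^u\mu$.
Then $d(\mu'\circ T)/d\mu'=e^{\ell'}$.

Finally, let $(\mathcal Q_n)$ be an increasing sequence of finite partitions which
generates the $\sigma$-algebra, and let $\P(0)$ be trivial. For $x\in B(n)$ let $h(x)$
be the least $h\geq1$ with $T^{-h}x\in B(n)$; this function is bounded. We divide
$B(n)$ according to the value of $h(x)$, the atoms of $\P(n-1)\vee\mathcal Q_n$
containing $T^{-j}x$ for $0\leq j<h(x)$, and the values of $\varphi'$ and $\ell'$ at
$T^{-j}x$ for $1\leq j<h(x)$. After null sets are discarded, the pieces are the sets
$B_k(n)$ of a partition $\P(n)$ with the required properties.
\end{proof}

\begin{theo}
\label{th:cocycle}
Let $(X,T,\mu)$, $G$ and $\varphi$ be as in Lemma~\ref{le:model}. There are elements
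$g_j\in G$ and real numbers $a_j\geq0$, $j\in\NN$, such that for every continuous
character $\chi$ of $G$,
$$
\chi\circ\varphi\text{ is a coboundary}\quad\Longleftrightarrow\quad
\sum_ja_j\,|\chi(g_j)-1|^2<\infty .
$$
\end{theo}

\begin{proof}
Replacing $\mu$ and $\varphi$ by the $\mu'$ and $\varphi'$ of Lemma~\ref{le:model} does not
affect the left-hand side. We extract a subsequence of partitions satisfying (D)
and apply Theorem~\ref{th:main}. The pairs $(g_j,a_j)$ are obtained by listing, for
one $n$ after another, the atoms of $\omega_{n,n+2}$ and their masses.
\end{proof}

\begin{coro}
\label{co:H2}
\begin{enumerate}
\item The eigenvalue group of every invertible ergodic nonsingular transformation
of a standard probability space is an $H_2$-group.
\item Let a second countable locally compact abelian group $G$ act ergodically and
nonsingularly on a standard probability space. The group of $L^\infty$ eigenvalues of
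the action has the form
$\{\chi\in\widehat G;\ \sum_ja_j|\chi(g_j)-1|^2<\infty\}$ with $a_j\geq0$ and $g_j\in G$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) If there are no atoms, we apply Theorem~\ref{th:cocycle} with $G=\ZZ$ and
$\varphi=1$. Otherwise the measure is carried by one orbit, and the eigenvalue group
is the whole circle or the group of $q$-th roots of unity for some $q$. We take
$a_j=0$ in the first case, and $a_j=1$, $n_j=jq$ in the second.

(2) We use three known results. Actions of abelian groups are amenable \cite{Zi}.
An ergodic amenable action of $G$ is the Mackey range of a $G$-valued cocycle of an
ergodic amenable countable equivalence relation \cite{AEG}. Such a relation is
generated by a single transformation $T$ \cite{CFW}. If the relation has a single
class, the Mackey range is the action of $G$ on itself and every character is an
eigenvalue. Otherwise we obtain a system $(X,T,\mu)$ and a map $\varphi:X\to G$ with the
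following property: the given action on $L^\infty$ is isomorphic to the action of $G$,
by translation of the second variable, on the functions $F\in L^\infty(X\times G)$ such
that $F(Tx,g+\varphi(x))=F(x,g)$. An eigenfunction for $\chi$ has the form
$F(x,g)=\chi(g)\overline{f(x)}$, and the invariance of $F$ reads
$f\circ T=(\chi\circ\varphi)f$. We conclude by Theorem~\ref{th:cocycle}.
\end{proof}

In (1) the integers $n_j$ may be taken positive and distinct. Indeed, we can group
the terms with the same nonzero $|n_j|$. If this produces an infinite coefficient,
the group is finite, and we use the description of finite groups given in the
proof.

\section{Random linearly recurrent systems}
\label{sec:random}

Linearly recurrent systems can have eigenvalues that are not continuous
\cite{BDM1}. We show that this phenomenon has probability zero for every
stationary choice of the matrices.

Let $\M$ be a finite set of matrices with positive integer entries. Let $\Omega$ be
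the compact space of sequences $M=(M(n);\ n\geq2)$ in $\M$ for which all the products
$M(n+1)M(n)$ are defined, and let $S$ be the shift on $\Omega$. The next theorem is
proved in \cite[Section 5]{CDHM} for ergodic measures whose Lyapunov exponents are
all nonzero, and it is asked there whether this hypothesis can be removed.

\begin{theo}
\label{th:random}
There is a Borel set $\Omega_0\subset\Omega$, of full measure for every $S$-invariant
probability measure, with the following property. If $M\in\Omega_0$, then every
eigenvalue of every linearly recurrent system with matrices $(M(n);\ n\geq2)$ is
continuous.
\end{theo}

In place of Oseledets' theorem we use a Lyapunov function, as in Datko's theorem
on square integrable orbits \cite{Da}. For $M\in\Omega$ let $A_0(M)$ be the identity
and $A_n(M)=M(n+1)\cdots M(2)$. With the Euclidean norm $|\cdot|$, we set
$$
N_M(v)=\sum_{n\geq0}|A_n(M)v|^2 .
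$$

\begin{lemma}
\label{le:datko}
There is a Borel set $\Omega_0$, with $S\Omega_0\subset\Omega_0$ and of full measure for every
$S$-invariant probability measure, such that $|A_n(M)v|$ decreases to $0$
exponentially fast whenever $M\in\Omega_0$ and $N_M(v)<\infty$.
\end{lemma}

\begin{proof}
The vectors with $N_M(v)<\infty$ form a finite-dimensional space on which $N_M$ is a
quadratic form. Hence
$$
K(M)=\sup\{N_M(v);\ |v|\leq1,\ N_M(v)<\infty\}
$$
is finite. The map $(M,v)\mapsto N_M(v)$ is lower semicontinuous, so for every $t$ the
set $\{(M,v);\ |v|\leq1,\ t<N_M(v)<\infty\}$ is $\sigma$-compact. Its projection is
$\{K>t\}$, and thus $K$ is a Borel function. Let $c=1/(1+K)$, which takes its values in
$(0,1]$. If $N_M(v)<\infty$, then
$$
N_{SM}(M(2)v)=N_M(v)-|v|^2\leq(1-c(M))\,N_M(v).
$$
By iteration,
$$
|A_n(M)v|^2\leq N_{S^nM}(A_n(M)v)\leq N_M(v)\exp\Bigl(-\sum_{i<n}c(S^iM)\Bigr).
$$
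We take for $\Omega_0$ the set where $\liminf_n\frac1n\sum_{i<n}c(S^iM)>0$. It is
invariant under $S$. As $c$ is positive and bounded, Birkhoff's theorem shows that
$\Omega_0$ has full measure for every invariant probability measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Let $M\in\Omega_0$, and let $\exp(2i\pi\alpha)$ be an eigenvalue of a linearly recurrent
system with these matrices. Then \eqref{eq:lr} holds by \cite[Theorem 10]{CDHM}. So we
can write $\alpha H(n)$ as the sum of an integer vector and a vector $v_n$, with
$\sum|v_n|^2<\infty$. As in \cite[Lemma 12]{CDHM}, the vectors $M(n+1)v_n-v_{n+1}$ have
integer entries and tend to $0$, hence they vanish for all $n$ from some $m\geq1$ on.
Thus $v_{m+n}=A_n(S^{m-1}M)v_m$ for $n\geq0$, and $N_{S^{m-1}M}(v_m)<\infty$. By
Lemma~\ref{le:datko}, $v_n$ tends to $0$ exponentially fast. Therefore
$\sum_n\vvert\alpha H(n)\vvert<\infty$, and the eigenvalue is continuous by
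\cite[Theorem 10]{CDHM}.
\end{proof}

\section{Questions}

Does Theorem~\ref{th:random} extend to an infinite set $\M$ of matrices of bounded
size, for measures under which $\log\|M(2)\|$ is integrable? Our proof does not give
this. The series \eqref{eq:series} then no longer reduces to \eqref{eq:lr}, and the
integer vectors $M(n+1)v_n-v_{n+1}$ need not tend to $0$.

Proposition~\ref{pr:sharp} shows that (D) cannot simply be dropped. Is there an
explicit series, involving only boundedly many consecutive levels in each term,
which characterizes the eigenvalues under the weaker assumption that the maximal
correlation between $\tau_n$ and $\tau_{n+1}$ stays away from $1$?

\end{document}
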